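# Eta coefficients for spectral boundary conditions from one Riccati equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey, Kirsten and Park computed the first four coefficients of $\operatorname{Tr}(fP_Ae^{-tP_A^2})$ for an operator of Dirac type with spectral boundary conditions. We obtain all the boundary terms at once from the first-order solution of a scalar Riccati equation. The proof confirms their theorem except for the quadratic boundary term of the last coefficient. We show by an elementary example that this term is wrong as printed, and we prove the correct formula.

## 1. The result

Let $M$ be a compact Riemannian $m$-manifold with boundary $Y$. Let $P=\gamma_i\nabla_i+\psi_P$ be an operator of Dirac type on a Hermitian bundle $V$. The $\gamma_i$ are skew-adjoint, $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$, and $\nabla$ is unitary with $\nabla\gamma=0$. The vector $e_m$ is the inward unit normal, indices $a,b$ are tangential, and $L_{ab}=(\nabla_{e_a}e_b,e_m)$. Let $\tau$ be the scalar curvature and $\Omega$ the curvature of $\nabla$. Put
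$$W_{ij}=\Omega_{ij}-\tfrac14R_{ijkl}\gamma_k\gamma_l,\qquad \gamma_a^T=-\gamma_m\gamma_a,\qquad \beta=\frac{\Gamma(\frac m2)}{\sqrt\pi\,\Gamma(\frac{m+1}2)}.$$

Suppose that the operator $A=\gamma_a^T\nabla_a+\psi_A$ on $Y$ has no purely imaginary eigenvalue. Let $\Pi$ be its spectral projection for the right half-plane. The realization $P_A$ has domain $\{u\in H^1:\Pi(u|_Y)=0\}$.

No self-adjointness is assumed. We assume only that the heat operator exists, that is, that $-P_A^2$ generates a strongly continuous semigroup.

Define
$$\begin{aligned}
J_1&=\operatorname{Tr}(\psi_P\psi_A+\gamma_m\psi_P\gamma_m\psi_A),& J_3&=\operatorname{Tr}(\gamma_m\gamma_a^T\psi_A\gamma_a^T\psi_A),\\
J_2&=\operatorname{Tr}(\gamma_a^T\psi_P\gamma_a^T\psi_A-\gamma_a\psi_P\gamma_a\psi_A),& J_4&=\operatorname{Tr}(\gamma_m\gamma_a^T\psi_P\gamma_a^T\psi_P),
\end{aligned}$$
$$\mathcal Q=\frac{m-3}{4(m-2)}\Big(J_1+\frac{J_2}{m-1}\Big)-\frac{J_3}{2(m-1)(m-2)}-\frac{J_4}{2(m-1)},\tag{1}$$
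$$c_1=\frac{(m-3)(m-1)}{2(m-2)}\big(1-\tfrac12\pi\beta\big),\quad c_2=\frac{3-m}3\big(1-\tfrac34\pi\beta\big),\quad c_3=\frac{1-\frac12(m-1)\pi\beta}{2(m-2)}.$$

**Theorem.** For $f\in C^\infty(M)$, as $t\downarrow0$,
$$\operatorname{Tr}(fP_Ae^{-tP_A^2})=\sum_{n=0}^{m-1}a_n^\eta\,t^{(n-m-1)/2}+O(t^{-1/2}|\log t|),$$
where $a_n^\eta=(4\pi)^{-m/2}\big(\int_MfI_n+\int_YB_n\big)$. For $n\le3$ and $n<m$, one may take $I_0=I_2=B_0=B_1=0$ and
$$\begin{aligned}
I_1={}&(1-m)\operatorname{Tr}\psi_P,\\
I_3={}&-\tfrac1{12}\operatorname{Tr}\big\{[2(m-1)\psi_{P;i}+3(4-m)\psi_P\gamma_i\psi_P+3\gamma_j\psi_P\gamma_j\gamma_i\psi_P]_{;i}\\
&\quad+(3-m)[\tau\psi_P+6\gamma_i\gamma_jW_{ij}\psi_P-6\psi_P\psi_{P;i}\gamma_i+(4-m)\psi_P^3+3\psi_P^2\gamma_i\psi_P\gamma_i]\big\},\\
B_2={}&2\sqrt\pi\,f\operatorname{Tr}\big\{\tfrac{2-m}4(\beta-1)\psi_P-\tfrac14\beta\gamma_m\psi_A\big\},\\
B_3={}&(c_1f_{;m}+c_2fL_{aa})\operatorname{Tr}\psi_P+\big(c_1-\tfrac{m-1}6\big)f\operatorname{Tr}\psi_{P;m}\\
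&\quad+c_3\big(f_{;m}-\tfrac{m-3}{m-1}fL_{aa}\big)\operatorname{Tr}(\gamma_m\psi_A)+f\mathcal Q.
\end{aligned}$$

### The correction

This is Theorem 1.2 of Gilkey, Kirsten and Park [GKP], except that in place of (1) they have
$$\mathcal Q_{\rm GKP}=-\frac{(m-3)^2}{4(m-2)}J_1+\frac{m-3}{4(m-2)}(J_2+2J_3).$$
**That formula is false for every $m\ge4$, even for self-adjoint problems.**

To see this, consider the *flat cylinder* $\mathbb T^{m-1}\times[0,1]$, with constant $\gamma_i$ and sections antiperiodic in $y_1$. Then $A_0=\gamma_a^T\partial_a$ is invertible. Choose $V$ with a Hermitian involution $\omega$ that anticommutes with every $\gamma_i$. For example, take the module $\gamma\oplus(-\gamma)$ and let $\omega$ swap the summands.

Put $\psi_P=\omega$ and $\psi_A=\epsilon\omega$. Since $\omega$ commutes with $A_0$, neither $\Pi$ nor $P_A$ depends on the small real number $\epsilon$. However,
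$$J_1=2\epsilon\dim V,\qquad J_2=-(m-1)J_1,\qquad J_3=J_4=\operatorname{Tr}(\gamma_m\psi_A)=0.$$
So $\mathcal Q_{\rm GKP}=-(m-3)\epsilon\dim V$, and the printed value of $a_3^\eta$ depends on $\epsilon$. Formula (1) gives $\mathcal Q=0$.

The error is in [GKP, Lemma 4.2]. It treats $\psi_P$ and $\psi_A$ as independent while using a product formula that requires $\psi_P=\gamma_m\psi_A$.

### Previous work and what is new

The only earlier derivation I know is that of [GKP]. It starts from the expansion of Grubb and Seeley [GS1] and an ansatz with seventeen unknown constants. To determine them it uses a series of variational identities, the product formula of [GS2], the zeta coefficients of Dowker, Gilkey and Kirsten [DGK], and a computation on the ball with Bessel asymptotics and Barnes zeta functions.

None of these is used here. Section 2 proves the expansion, and Section 3 reduces its coefficients to an ordinary differential equation. All boundary constants then come from the single formula (9) and a Gaussian integral.

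Apart from standard elliptic theory, we quote only the closed-manifold result of Branson and Gilkey [BG], as [GKP] also does:

> On a closed manifold, the fibre trace of the kernel of $Pe^{-tP^2}$ on the diagonal has a uniform expansion $(4\pi)^{-m/2}\sum_{n\text{ odd}}I_nt^{(n-m-1)/2}$, with $I_1$ and (for $m\ge4$) $I_3$ as above.

The reduction to the boundary follows Seeley [S] and Grubb [G1]. Related trace identities occur in Forman's work on determinants [F]. Riccati equations for boundary symbols are familiar from the Dirichlet-to-Neumann map [LU]. The two symmetry arguments of Section 3 adapt ideas of [GKP].

## 2. Reduction to the boundary

Let $r$ be the distance to $Y$, and write $'=\partial_r$. Trivialize $V$ along the normals by parallel transport. Near $Y$,
$$P-is=\gamma_m(\partial_r+H),\qquad H=\gamma_a^T\nabla_a+s\nu-\gamma_m\psi_P,\qquad \nu=i\gamma_m.$$
For a tangential covector $\xi\ne0$, put
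$$\lambda=|\xi|,\qquad \sigma=i\gamma_a^T\xi_a/\lambda,\qquad \rho=\sqrt{\lambda^2+s^2},\quad \operatorname{Re}\rho>0.$$
Then $\sigma$ and $\nu$ are anticommuting involutions. The parameter $s$ ranges over $\Sigma=\{|\arg(\pm s)|\le\pi/3,\ |s|\ge s_0\}$, with $s_0$ large.

Extend $P$ to an operator $\tilde P$ of Dirac type on a closed manifold, and extend $f$ smoothly. For instance, attach a collar and double, gluing $(V,\gamma)$ to $(V,-\gamma)$ by $\gamma_m$. We use the following standard facts.

* $\Pi$ is a classical pseudodifferential operator with principal symbol $\frac12(1+\sigma)$ [G2]. The operator $P_A$ is Fredholm. If $u\in\operatorname{dom}P_A$ and $Pu\in H^j$, then $u\in H^{j+1}$ [BB].
* On $\Sigma$, the resolvent $Q=(\tilde P-is)^{-1}:L^2\to H^j$ has norm $O(|s|^{j-1})$ for $j=0,1$. Let $Q_+$ be its compression to $M$, and let $K\varphi=Q(\gamma_m\varphi\,\delta_Y)|_M$. Then $(P-is)K=0$, and for $u\in H^1(M)$,
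$$u=Q_+(P-is)u+K(u|_Y).\tag{2}$$
* The Calderón projector $C\varphi=(K\varphi)|_Y$ projects onto the boundary values of solutions of $(\tilde P-is)u=0$ inside $M$, along those of solutions outside $M$. It is a classical pseudodifferential operator with parameter $s$, with principal symbol $\frac12(1+(\lambda\sigma+s\nu)/\rho)$. It depends smoothly on the coefficients [S, G1].

**Lemma 1.** The resolvent $\mathcal R=(P_A-is)^{-1}$ exists on $\Sigma$. So does the projection $S$ onto $\operatorname{ran}C$ along $\ker\Pi$. Up to a bounded family of smoothing operators, $S=E\Pi$, where $E$ is a parametrix of $D=C+\Pi-1$.

*Proof.* The principal symbol $d$ of $D$ satisfies $d^2=(\rho+\lambda)/(2\rho)$, which is bounded away from zero. Thus there is a bounded family $E$ in $\Psi^0(Y)$ with $ED=1-R_1$ and $DE=1-R_2$, where the $R_j$ are bounded in $\Psi^{-\infty}(Y)$.

For large real $s$, the Hille–Yosida theorem gives $\|(P_A^2+s^2)^{-1}\|=O(s^{-2})$. By elliptic regularity this inverse is $O(1)$ into $H^2$, hence $O(|s|^{-1})$ into $H^1$. Therefore $\|\mathcal R\|=O(|s|^{-1})$ for these $s$, and $P_A$ has index zero.

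We claim that $\|\varphi\|\le c\|\Pi\varphi\|$ on $\operatorname{ran}C$, uniformly on $\Sigma$. Otherwise there are $s_j\to\infty$ in one half of $\Sigma$ and unit vectors $\varphi_j\in\operatorname{ran}C(s_j)$ with $\Pi\varphi_j\to0$. Since $\varphi_j=E\Pi\varphi_j+R_1\varphi_j$, a subsequence converges to a smooth $\varphi\ne0$ with $\Pi\varphi=0$. Also $\nu\varphi=\pm\varphi$, because $C(s_j)\to\frac12(1\pm\nu)$ strongly. The section $u=e^{-|s|r}\varphi$, cut off in the collar, then lies in $\operatorname{dom}P_A$. It satisfies $\|(P-is)u\|=O(\|u\|)$ for real $s\to\pm\infty$, contradicting the bound on $\mathcal R$.

By the claim and (2), $P_A-is$ is injective, hence invertible. So $S$ exists, and the claim bounds it uniformly on $L^2$. From $DS=\Pi$ and $SD=C$ we get $S=E\Pi+R_1CE+R_1SR_2$. ∎

### The trace

Put $Nv=S\big((Q_+v)|_Y\big)$. Then $\mathcal R=Q_+-KN$, since the right side solves the boundary problem. The Sobolev trace inequality and duality give $\|K\|,\|N\|=O(|s|^{-1/2})$ between $L^2$ spaces. Hence $\mathcal R=O(|s|^{-1})$ on $\Sigma$, and $P_Ae^{-tP_A^2}=\mathcal L_t\mathcal R$, where
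$$\mathcal L_tF=\frac1{2\pi i}\int e^{tw}\,\frac{F(s)+F(-s)}2\,dw,\qquad w=s^2.$$
The contour is the boundary of $\{|\arg w|\le2\pi/3,\ |w|\ge s_0^2\}$, oriented upwards. Thus $\mathcal L_t$ is the inverse Laplace transform of the even part.

Let a dot denote the derivative at $\epsilon=0$ under $P\mapsto P+\epsilon f$. Since $(P-is)\dot K=-fK$, formula (2) gives $\dot K=-Q_+fK+K\dot C$. Restricting to $Y$ and applying $S$ yields
$$-NfK=(S-C)\dot C=:G.$$
Consequently
$$\operatorname{Tr}(fP_Ae^{-tP_A^2})=\operatorname{Tr}(1_Mf\tilde Pe^{-t\tilde P^2})+\operatorname{Tr}_{L^2(Y)}\mathcal L_tG.\tag{3}$$

The cyclic permutation used in (3) is justified as follows. Both $K$ and $N=((Q_+-\mathcal R)\,\cdot\,)|_Y$ are meromorphic in $s\in\mathbb C$, and each $s$-derivative gains one Sobolev order. By Leibniz's rule, high derivatives of $fKN$ and $NfK$ are trace class with equal traces. Their trace norms grow polynomially on $\Sigma$. The same therefore holds for $fKN$ and $NfK$ after subtracting Taylor polynomials at a fixed point, and $\mathcal L_t$ annihilates polynomials.

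By [BG], the first term of (3) gives the interior integrals in the theorem.

### The symbol of $G$

Let $C(r)$ be the Calderón projector of the parallel hypersurface at distance $r$. Differentiate $Cu=u$ along inner solutions and $Cu=0$ along outer solutions, using $u'=-Hu$. This gives the second of the relations
$$C^2=C,\quad C'=[C,H],\qquad \Pi^2=\Pi,\quad[\Pi,A]=0,\qquad DS=\Pi.\tag{4}$$

These determine the full symbols recursively. At each order, idempotence fixes the diagonal blocks relative to the principal symbol. The commutator relation fixes the off-diagonal blocks, on division by $2\rho$ or $2\lambda$. The last equation is solved using $d^{-1}=2\rho d/(\rho+\lambda)$.

Since $\dot C$ has order $-1$, the symbol of $G$ is $g\sim\sum_{n\ge1}g_n$, with $g_n$ homogeneous of degree $-n$ in $(\xi,s)$. The recursion shows:

**(U)** Each $g_n$ is a universal polynomial with real coefficients in $i\xi$, $is$, $\lambda^{-1}$, $\rho^{-1}$, $(\rho+\lambda)^{-1}$, the $\gamma_i$, and the jets of the data. It is linear in $f$ and has weight $n-1$, where derivatives and zeroth-order coefficients of $P$ and $A$ have weight one.

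Each term of $g_n$ is a product of derivatives of $d^{-1}$ and of symbol components of $\Pi$, $C$ and $\dot C$. Where $|\rho|\ge\lambda/2$, a factor of degree $-j$ is $O(\lambda^{-j})$, and the factor from $\dot C$ is $O(|\rho|^{-j})$ with $j\ge1$. So $g_n=O(\lambda^{1-n}|\rho|^{-1})$ there. Shifting the $w$-contour by $-\lambda^2/2$ gives, for $t\le1$,
$$\mathcal L_tg_n=O\big(t^{-1/2}\lambda^{1-n}e^{-t\lambda^2/2}\big).\tag{5}$$

Let $\chi(\xi)$ vanish near $0$ and equal $1$ for $|\xi|\ge1$. In each chart, $s\big(G-\operatorname{Op}\sum_{n\le m}\chi g_n\big)$ is bounded in $\Psi^{-m}$. Since $\dim Y=m-1$, its kernel is continuous and uniformly bounded. This remainder therefore contributes $O(t^{-1/2})$ to the kernel of $\mathcal L_tG$. By (5), the term $n=m$ contributes $O(t^{-1/2}|\log t|)$, and removing $\chi$ from the other terms costs $O(t^{-1/2})$.

For $h$ homogeneous of degree $-n$, scaling defines a number $\langle h\rangle$ by
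$$(2\pi)^{1-m}\int\mathcal L_th\,d\xi=(4\pi)^{-m/2}\langle h\rangle\,t^{(n-m-1)/2}.$$
We have proved the expansion in the theorem, with boundary densities $\langle\operatorname{Tr}g_n\rangle$. They are the coefficients of a pointwise kernel expansion, so they do not depend on coordinates or frames.

## 3. Reduction to one variable

From now on $n\le3$ and $n<m$. By the *model* we mean the metric $dr^2+e^{-2\kappa r}dy^2$, with constant $\gamma_i$, the connection
$$\nabla_m=\partial_r,\qquad \nabla_a=e^{\kappa r}\partial_a+\tfrac12\kappa\gamma_a^T,$$
and data $f,\psi_P,\psi_A$ independent of $y$. Here $L_{ab}=\kappa\delta_{ab}$. We only solve the symbol equations (4) in the model, so no global hypothesis on it is needed.

**Lemma 2.** The integral $\int_Y\langle\operatorname{Tr}g_n\rangle$ is unchanged if, at each point, the integrand is computed in a model with the same values of $f,f_{;m},\psi_P,\psi_{P;m},\psi_A$ and $L_{aa}$.

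*Proof.* Use normal coordinates on $Y$ and radially parallel frames. On $V|_Y$ use the connection $\nabla_a-\frac12L_{ab}\gamma_b^T$, so that all $\gamma_i$ are constant. The jets in (U) are then universal expressions in $f,\psi_P,\psi_A,L,R,W$ and their covariant derivatives. Integration over $\xi$ contracts tangential indices in pairs. Hence $\langle\operatorname{Tr}g_n\rangle$ is a universal real combination of traces of complete contractions of weight $n-1$.

Changing the signs of $\gamma,\psi_P,s,f$ leaves $H,\dot H,A$, and hence $g$, unchanged. Since $\mathcal L_t$ sees only the even part in $s$, only monomials odd in $(\gamma,\psi_P)$ occur. We sort them by the number of factors $\psi$.

*No factor.* The Clifford relations reduce such a monomial to products of an odd number $j$ of distinct $\gamma$'s, possibly times $W$, which commutes with them. The symmetries of $R$ and $L$ leave at most $n-1$ antisymmetric tangential indices, so $j\le n<m$. Conjugating by an absent $\gamma_i$ shows that the trace vanishes.

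*Two factors.* These monomials contain no derivatives or curvature. They have the same value in the model.

*One factor.* Those without tangential derivatives involve $L$ only through $L_{aa}$, since $L$ is symmetric. They too have the same value in the model. The rest vanish in the model, and after integration by parts they contribute
$$\int_Yf_{;a}\operatorname{Tr}(c\,\gamma_a^T\psi_P+\hat c\,\gamma_a\psi_A),\qquad c,\hat c\in\mathbb R.$$
On the flat cylinder, take $(\psi_P,\psi_A)=(ih\gamma_1^T,0)$ or $(0,ih\gamma_1)$, with $h(y)$ real and small. Then $P$ is formally self-adjoint, and $A$ is self-adjoint, invertible and anticommutes with $\gamma_m$. So $P_A$ is self-adjoint, and $a_3^\eta$ is real for real $f$. For $f$ supported near one end, the part of $(4\pi)^{m/2}a_3^\eta$ linear in $h$ is $-i\dim V\int_Yf_{;1}h$ times $c$ or $\hat c$. Hence $c=\hat c=0$. ∎

## 4. The Riccati equation

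In the model, symbols compose as matrices, and $\lambda'=\kappa\lambda$. Up to scalars, which drop out of (4), the symbols of $H$ and $A$ are
$$\lambda\sigma+s\nu+p\quad\text{and}\quad\lambda\sigma+\alpha,\qquad\text{where } p=-\gamma_m\psi_P,\quad\alpha=\psi_A.$$
Choose a basis in which $\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$ and $\nu=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Write each endomorphism as
$$x=x_0+x_1\nu+x_2\sigma\nu+x_3\sigma=\begin{pmatrix}x_0+x_3&x_1+x_2\\x_1-x_2&x_0-x_3\end{pmatrix},$$
and let $\operatorname{tr}$ denote the trace of a block. Then
$$\dot p_1=if,\qquad \operatorname{tr}p_1=\tfrac i2\operatorname{Tr}\psi_P,\qquad\operatorname{tr}\alpha_1=\tfrac i2\operatorname{Tr}(\gamma_m\psi_A).\tag{6}$$

Write the range of $C$, the kernel of $C$ and the kernel of $\Pi$ as the graphs $\binom1Z$, $\binom X1$ and $\binom T1$ of formal symbols. Thus
$$C=\binom1Z(1-XZ)^{-1}(1,\,-X),\qquad S=\binom1Z(1-TZ)^{-1}(1,\,-T).$$
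Since $S-C$ annihilates $\binom1Z$, only the derivative of the first factor of $C$ contributes to $(S-C)\dot C$. Therefore
$$\operatorname{Tr}g=\operatorname{tr}\Big[\big((1-XZ)^{-1}X-(1-TZ)^{-1}T\big)\dot Z\Big].\tag{7}$$

A term of weight at most two contains at most two of the blocks $p_j,\alpha_j$, and it stands under a trace. **We may therefore compute as if the blocks commute.**

Put $\tilde s=s+p_1$ and $\tilde\lambda=\lambda+p_3$. By (4), the first two graphs are invariant under $u'=-Hu$, and the third is invariant under $A$. That is,
$$\begin{aligned}
Z'&=(\tilde s+p_2)Z^2+2\tilde\lambda Z-(\tilde s-p_2),\\
X'&=(\tilde s-p_2)X^2-2\tilde\lambda X-(\tilde s+p_2),\\
0&=(\alpha_1-\alpha_2)T^2-2(\lambda+\alpha_3)T-(\alpha_1+\alpha_2).
\end{aligned}\tag{8}$$
The leading terms are $Z=z$, $X=-z$ and $T=0$, where $z=s/(\rho+\lambda)$. With $k=1/(\rho(\rho+\lambda))$, we have
$$sz+\lambda=\rho,\qquad\frac z{1+z^2}=\frac s{2\rho},\qquad\partial_sz=\lambda k,\qquad\partial_\lambda z=-sk.$$

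Only terms even in both $s$ and $\xi$ contribute to $\langle\operatorname{Tr}g_n\rangle$. Two symmetries identify them.

* Equations (6)–(8) allow us to change the signs of $s,f,Z,X,T$ and of all blocks with index 1 or 2, without changing $\operatorname{Tr}g$. So a term even in $s$ contains an odd number of such blocks.
* The map $\xi\mapsto-\xi$ changes the sign of $\sigma$, hence of the blocks with index 2 or 3. So a term even in $\xi$ contains an even number of these.

The surviving terms are thus *linear* terms, with one block of index 1 and at most one $r$-derivative, and *quadratic* terms, with blocks of indices 2 and 3 and no derivative. In particular $B_1=0$.

It therefore suffices to solve (8) to first order in $p_2$ and $\partial_r$ jointly, and to first order in $\alpha_1,\alpha_2$. With $z$ and $\rho$ evaluated at $(\tilde\lambda,\tilde s)$, linearization gives
$$Z=z(1+\theta),\qquad X=-z(1-\theta),\qquad\theta=\frac{z'}{2\rho z}-\frac{p_2}{\tilde s},\qquad T=-\frac{\alpha_1+\alpha_2}{2(\lambda+\alpha_3)}.$$
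To this order $1-XZ=1+z^2$. Modulo terms that do not contribute, (7) becomes
$$\boxed{\ \operatorname{Tr}g\equiv\operatorname{tr}\Big[-\frac{\tilde s}{2\rho}\big(\dot z+z\dot\theta\big)+\frac{\alpha_1+\alpha_2}{2(\lambda+\alpha_3)}\,(z+z\theta)^{\textstyle\cdot}\Big].\ }\tag{9}$$

**Linear terms.** Drop the blocks of index 2 and 3. Then
$$\theta=\frac\lambda{2\rho^2}\Big(\frac{\tilde s'}{\tilde s}-\kappa\Big),\qquad z\theta=\frac{\lambda k}{2\rho}(\tilde s'-\kappa\tilde s).$$
Put $U_1=\lambda k/\rho^2$ and $U_2=\lambda(\rho-\lambda)/\rho^5$. Since $\dot{\tilde s}=if$, the first summand in (9) equals
$$-\tfrac i4\big[\tilde s\,(2f\lambda k/\rho+f'U_1+2\kappa fU_2)-f\tilde s'(U_1+2U_2)\big],$$
with all functions evaluated at $\tilde s$. Take its part linear in $p_1$, set $p_1=0$ in the second summand, and use (6). The linear terms are
$$\begin{aligned}
&\tfrac18\,\partial_s\big\{s(2f\lambda k/\rho+f'U_1+2\kappa fU_2)\big\}\operatorname{Tr}\psi_P-\tfrac18f(U_1+2U_2)\operatorname{Tr}\psi_P'\\
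&\qquad-\tfrac18\big\{2fk+f'k/\rho-\kappa f\,\partial_s(sk/\rho)\big\}\operatorname{Tr}(\gamma_m\psi_A).
\end{aligned}\tag{10}$$

**Quadratic terms.** Drop the derivatives and, after taking the dot derivative, the blocks of index 1. The part of (9) linear in $\alpha_2,p_2$ is
$$\frac{if}2\operatorname{tr}\Big[k(\tilde\lambda,s)\Big(\frac{\tilde\lambda\,\alpha_2}{\lambda+\alpha_3}-p_2\Big)\Big].$$
Its quadratic terms are
$$\frac{if}2\operatorname{tr}\Big[\frac k\lambda\,\alpha_2(p_3-\alpha_3)+\partial_\lambda k\,(\alpha_2-p_2)p_3\Big].\tag{11}$$

## 5. Integration

Since $\mathcal L_t\rho^{-l}=t^{l/2-1}e^{-t\lambda^2}/\Gamma(l/2)$, a Gaussian integral gives
$$\langle\lambda^j\rho^{-l}\rangle=\frac{2\sqrt\pi\;\Gamma(\frac{m-1+j}2)}{\Gamma(\frac{m-1}2)\,\Gamma(\frac l2)},$$
which is zero for $l=0$. Under $\mathcal L_t$, multiplication by $w=s^2$ becomes $\partial_t$, and $\partial_w$ becomes multiplication by $-t$. So for $h$ even in $s$ and of degree $-n$,
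$$\langle h\rangle=\frac2{n-m-1}\langle s^2h\rangle,\qquad\langle\partial_s(sh)\rangle=(m-n)\langle h\rangle.$$
Using $s^2k=1-\lambda/\rho$, we obtain the following values.

| $n$ | $h$ | $\langle h\rangle$ |
|---|---|---|
| 2 | $k=s^{-2}(1-\lambda\rho^{-1})$ | $2\sqrt\pi\,\beta$ |
| 2 | $\lambda k/\rho=\rho^{-2}-k$ | $2\sqrt\pi\,(1-\beta)$ |
| 3 | $k/\lambda=s^{-2}(\lambda^{-1}-\rho^{-1})$ | $\frac4{m-2}$ |
| 3 | $k/\rho=s^{-2}(\rho^{-1}-\lambda\rho^{-2})$ | $-8c_3$ |
| 3 | $U_1=s^{-2}(\lambda\rho^{-2}-\lambda^2\rho^{-3})$ | $\frac{4(m-1)}{m-2}(1-\frac12\pi\beta)$ |
| 3 | $U_2=\lambda\rho^{-4}-\lambda^2\rho^{-5}$ | $(m-1)(\pi\beta-\frac43)$ |

The first two rows turn the degree $-2$ part of (10) into $B_2$. For the degree $-3$ part, use $\kappa=L_{aa}/(m-1)$ and
$$\tfrac{m-3}8\langle U_1\rangle=c_1,\qquad\tfrac{m-3}{4(m-1)}\langle U_2\rangle=c_2,\qquad-\tfrac18\langle U_1+2U_2\rangle=c_1-\tfrac{m-1}6.$$
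Together with $\langle k/\rho\rangle=-8c_3$, these give $B_3-f\mathcal Q$.

It remains to integrate (11). Integration by parts against $\lambda^{m-2}d\lambda$ gives $\langle\partial_\lambda k\rangle=-(m-2)\langle k/\lambda\rangle=-4$. For endomorphisms $x,y$ we have $[\nu,y+\sigma y\sigma]=4y_3\nu\sigma$, and hence
$$8\operatorname{tr}(x_2y_3)=\operatorname{Tr}\big(x[\nu,y+\sigma y\sigma]\big).$$
The average of $-2i\operatorname{tr}(x_2y_3)$ over $|\xi|=1$ is therefore
$$q(x,y)=\tfrac14\operatorname{Tr}\Big(x\Big[\gamma_m,\ y-\tfrac1{m-1}\gamma_a^Ty\gamma_a^T\Big]\Big).$$
So (11) contributes $f$ times
$$\frac{q(\alpha,\alpha-p)}{m-2}+q(\alpha-p,p)=\frac{m-3}{m-2}\,q(\alpha,p)+\frac{q(\alpha,\alpha)}{m-2}-q(p,p).$$
The Clifford relations give
$$q(\alpha,p)=\frac14\Big(J_1+\frac{J_2}{m-1}\Big),\qquad q(\alpha,\alpha)=-\frac{J_3}{2(m-1)},\qquad q(p,p)=\frac{J_4}{2(m-1)}.$$
The contribution is therefore $f\mathcal Q$, with $\mathcal Q$ as in (1). This proves the theorem. ∎

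## References

[BB] C. Bär and L. Bandara, *Boundary value problems for general first-order elliptic differential operators*, J. Funct. Anal. 282 (2022); arXiv:1906.08581.

[BG] T. Branson and P. Gilkey, *Residues of the eta function for an operator of Dirac type*, J. Funct. Anal. 108 (1992), 47–87.

[DGK] J. S. Dowker, P. Gilkey and K. Kirsten, *Heat asymptotics with spectral boundary conditions*, Contemp. Math. 242 (1999), 107–124; arXiv:hep-th/0004020.

[F] R. Forman, *Functional determinants and geometry*, Invent. Math. 88 (1987), 447–493.

[G1] G. Grubb, *Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems*, Ark. Mat. 37 (1999), 45–86.

[G2] G. Grubb, *The sectorial projection defined from logarithms*, Math. Scand. 111 (2012), 118–126.

[GKP] P. Gilkey, K. Kirsten and J. H. Park, *Eta invariants with spectral boundary conditions*, arXiv:math-ph/0406028.

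[GS1] G. Grubb and R. Seeley, *Weakly parametric pseudodifferential operators and Atiyah–Patodi–Singer boundary problems*, Invent. Math. 121 (1995), 481–529.

[GS2] G. Grubb and R. Seeley, *Zeta and eta functions for Atiyah–Patodi–Singer operators*, J. Geom. Anal. 6 (1996), 31–77.

[LU] J. Lee and G. Uhlmann, *Determining anisotropic real-analytic conductivities by boundary measurements*, Comm. Pure Appl. Math. 42 (1989), 1097–1112.

[S] R. Seeley, *Singular integrals and boundary value problems*, Amer. J. Math. 88 (1966), 781–809.
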